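# Kaluza–Klein Monopoles and the Derivation of K-Theory from M-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconescu, Moore and Witten matched the phase of the M-theory action with the K-theoretic phase of Type IIA theory when the M-theory circle acts freely. We extend the match to actions with a fixed set of codimension four, that is, to D6-branes with arbitrary gauge flux. Averaging the M-theory phase over flat fields gives the K-theoretic tadpole condition on the branes. When the background has no torsion anomaly, it also gives the RR theta function with sources.

## 1. Introduction

The sum over RR fluxes in Type IIA theory runs over K-theory classes and is weighted by a mod two index [4,5]. The sum over four-form fluxes in M-theory runs over cohomology classes and is weighted by an $E_8$ eta invariant [3]. Diaconescu, Moore and Witten showed that the two sums agree on $X\times S^1$ [1] and on any circle bundle over $X$ [2]. Their comparison contains no branes, although branes are the reason to expect K-theory, and including them is one of the open problems of [1]. Here we do this for D6-branes, which lift to smooth geometry: they are the fixed loci of the M-theory circle.

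Several parts of this picture are known. Sparks obtained the D2-brane charge induced on a D6-brane by applying $G$-index theorems to an eight-manifold [10]. He also derived the Freed–Witten shift [12] and discussed the gauge couplings from M-theory [11]. On the Type IIA side, RR fields with sources are treated in [5–8]. Other extensions of [1,2] concern the $B$-field [9]. Most recently, Golub, Sati and Schreiber derived Type IIA quantization laws, including a cobordism theory of D6-branes, from cohomotopy; they leave the comparison of partition functions open [13]. We know of no earlier comparison of the global phases in the presence of fixed points.

We prove three statements, for any closed spin ten-manifold $X$ and any collection of disjoint D6-branes.

1. The M-theory and Type IIA phases agree on every RR field (equation (4.1)).
2. The M-theory phase survives averaging over flat fields if and only if the K-theory charge $j$ of the branes equals the torsion background charge $\mu$ of $X$.
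3. If $j=\mu=0$, the average reproduces the Type IIA theta function term by term, up to a Gauss sum that does not depend on the branes (equation (5.2)).

The method is to remove the branes by a bordism, to show that the two phases change in the same way, and then to use [2]. As in [1], we set $B=G_0=0$ and do not compare one-loop determinants. Section 6 gives three applications.

## 2. The Type IIA Phase with D6-Branes

Let $X$ be a closed connected spin ten-manifold. We write $\mathbf e(t)=e^{2\pi it}$ and $\lambda=p_1/2$, and we divide all field strengths by $2\pi$. The Dirac index is $I$, the mod two index is $q$, and $\xi$ is the reduced eta invariant, so that $I=\int\hat A\,\mathrm{ch}-\xi$ on a manifold with boundary [14]. Without branes, the sign in the RR theta function is the bordism invariant $\Omega(x)=(-1)^{q(x\otimes\bar x)}$. One has [4]
$$\Omega(x+z)=\Omega(x)\Omega(z)(-1)^{I(x\otimes\bar z)},\qquad q(z\oplus\bar z)=I(z)\bmod 2. \tag{2.1}$$

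A D6-brane is a closed seven-dimensional submanifold $W$, not necessarily connected, with a spin$^c$ connection on its normal bundle $N$. We encode this connection as a line bundle $D$ of fiber degree one on the sphere bundle $S(N)$. Then $c_1(D)=v+F$, where $2v$ is the Euler class of the fibers and $F$ is the gauge flux. Let $X^\circ$ be the complement of a small tube around $W$, and orient $W$ so that $\partial X^\circ=S(N)$. Write $p_1(N)=n^2$, so that $v^2=n^2/4$.

Near $W$, all connections will be *standard*: they are induced from connections on $W$ and rotation-invariant connections on the model fiber. In particular, the connection on $TX$ is pulled back from $TW\oplus N$. Fiber integrals of Chern–Weil forms are then the Chern–Weil forms of the cohomological pushforwards [15], so we may compute them in cohomology.

An *RR field* is a virtual bundle $x$ of rank zero, with connection, on $X\setminus W$. Near $W$ it is identified with $D+y$, where $y$ is pulled back from $W$. By the exact sequence of the pair $(X,X\setminus W)$, such an $x$ exists precisely when the brane charge $j\in K^1(X)\cong K_1(X)$ vanishes.

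The field strength is $G=\mathrm{ch}(x)\sqrt{\hat A(X)}$. Near $W$ it splits as $G=G^{\rm r}+vJ$, with $G^{\rm r}$ and $J$ pulled back from $W$. Using $e^v=\cosh\frac n2+v\,\frac{\sinh(n/2)}{n/2}$, we find
$$J=e^F\sqrt{\hat A(W)/\hat A(N)},\qquad G^{\rm r}\bar J=\hat A(W)\left(\tfrac12\mathrm{ch}\,S+e^{-F}\mathrm{ch}\,y\right). \tag{2.2}$$
Here $S$ is the spinor bundle of $N$, with $\mathrm{ch}\,S=2\cosh\frac n2$, and the bar changes the sign of the components of degree $2$ mod $4$. Thus $J$ is the usual brane current.

Near $W$, the line bundle $\det x$ also has fiber degree one. It therefore identifies $S(N)$ with $\mathbf P(E)$ and itself with $\mathcal O(1)$, for a rank two complex bundle $E$ on $W$ with $N=su(E)$.

To define $\Omega$ with sources we need the following fact.

*A closed seven-manifold $W$, with a rank two complex bundle $E$, a spin structure on $TW\oplus su(E)$, and finitely many classes in $K(W)$, $H^2(W;\mathbf Z)$ and $H^4(W;\mathbf Z)$, bounds an eight-manifold $\Sigma$ over which all these data extend.*

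To prove this, note that $H^7(W;\mathbf Z)$ has no torsion, so every class of degree four is a second Chern class. The data thus reduce to a map to $\mathcal B=BU(2)\times BU^r$ and a spin structure twisted by $c_1(E)$. Since $\mathcal B$ has only even cells, the only term of total degree seven in the Atiyah–Hirzebruch spectral sequence is $H_6(\mathcal B;\Omega_1^{spin})$. The $d_2$ differentials into and out of it are dual to $Sq^2+c_1(E)$ [16].

On $BU(2)$ this operator sends $c_1^ic_2^k$ to $(i+k+1)c_1^{i+1}c_2^k$. Its cohomology is spanned by the odd powers of $c_2$, in degrees $4,12,\dots$. On $BU$, the operator $Sq^2$ has no cohomology in degree two. By the Künneth formula nothing survives in degree six, and the bordism group vanishes.

Given such a filling, the fields extend to the closed spin manifold
$$X'=X^\circ\cup\big(-S(N|_\Sigma)\big).$$
Attaching the disc bundle of $N|_\Sigma$ to $X\times[0,1]$ gives a bordism from $X'$, which has no brane, to $(X,W)$. Let $x'$ be the extension of $x$ to $X'$, and define
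$$\Omega(x;W)=\Omega(x')\,\mathbf e\Big(\tfrac12\int_\Sigma\hat A(\Sigma)e^{-F}\mathrm{ch}\,y\Big). \tag{2.3}$$

This does not depend on the filling. Two fillings glue to a closed $\Sigma$, and the two values of $\Omega(x')$ differ by the value of $\Omega$ on $S(N|_\Sigma)$. There $x\bar x=1+y\bar y+\bar Dy+D\bar y$. The first two terms extend over the disc bundle and contribute nothing. By (2.1), the last two contribute $I(\bar Dy)=-\int_\Sigma\hat A\,e^{-F}\mathrm{ch}\,y$ mod 2, which cancels the change in the exponential.

The definition is forced by the standard couplings. Consider any bordism from $(X_0,W_0)$ to $(X_1,W_1)$, consisting of a spin eleven-manifold $U$ with a brane $\Sigma$ and with all fields extended. Then
$$\partial U^\circ=X_1^\circ-X_0^\circ-S(N|_\Sigma). \tag{2.4}$$
Adding $\Sigma$ to a filling of $W_0$ gives a filling of $W_1$, and the two closed manifolds $X'$ are bordant through $U^\circ$. So $\Omega(x;W)$ changes by $\mathbf e(\frac12\int_\Sigma\hat A\,e^{-F}\mathrm{ch}\,y)$.

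The gaugino on $W$ has phase $\mathbf e(\xi_W(S)/4)$, and its index $I_\Sigma(S)$ is even because $S$ is quaternionic. By (2.2), the product of this phase with $\Omega(x;W)$ changes by
$$(-1)^{I_\Sigma(S)/2}\;\mathbf e\Big(\tfrac12\int_\Sigma G^{\rm r}\bar J\Big).$$
This is the sign of the gaugino Pfaffian times the Wess–Zumino coupling, with the factor $\frac12$ required for a self-dual field [7]. Since every brane can be removed by a bordism, (2.3) is the only extension of $\Omega$ that obeys this law.

In the polarization of [1], where $G_2$ and $G_4$ are the independent fields, the full phase is
$$\Phi_{IIA}(x)=\Omega(x;W)\,\mathbf e\Big(\tfrac12\int_{X^\circ}\big[(G_4-\lambda)G_6-G_2G_8\big]\Big). \tag{2.5}$$
The integrand vanishes near $W$, where it is pulled back from the nine-manifold $S(N)$. The term $-\lambda$ comes from the theta characteristic, whose possible correction by torsion is treated in Section 5.

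By (2.4) and Stokes' theorem, a bordism changes the integral in (2.5) by
$$\int_\Sigma\big[(G_4^{\rm r}-\lambda)J_4+FG_6^{\rm r}-G_2^{\rm r}J_6-G_8^{\rm r}\big].$$
On the other hand, $[G^{\rm r}\bar J]_8=G_8^{\rm r}-FG_6^{\rm r}+G_4^{\rm r}J_4-G_2^{\rm r}J_6$. The terms containing $G_6^{\rm r}$ and $G_8^{\rm r}$ cancel in the sum, and (2.2) gives
$$\frac{\Phi_{IIA}(x_1)}{\Phi_{IIA}(x_0)}=\mathbf e\Big(\int_\Sigma\Lambda\Big),\qquad \Lambda=\big(G_4^{\rm r}-\tfrac12\lambda\big)J_4-G_2^{\rm r}J_6-\tfrac14\hat A(\Sigma)\,\mathrm{ch}\,S. \tag{2.6}$$

## 3. The M-Theory Phase

The M-theory data are cohomological. A *field* is a pair $c=(u,a)$ of differential characters [17], of degrees two and four, on $X\setminus W$. We use the same letters for their curvatures and characteristic classes. Near $W$ we require that
$$u=c_1(D)-\ell,\qquad a=\alpha+u\ell,$$
with $\ell$ and $\alpha$ pulled back from $W$. As before, $u$ defines a bundle $E$.

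Set $G_2=u$ and $G_4=a+\frac12u^2$. Near $W$ we have $G_2=G_2^{\rm r}+v$ and $G_4=G_4^{\rm r}+vF$, with $G_2^{\rm r}=-\frac12c_1(E)$ and $F=\ell-\frac12c_1(E)$. So $\Lambda$ is defined for every field. An RR field $x$ gives a field $c(x)=(c_1(x),-c_2(x))$ with the same $G_2$ and $G_4$, but a general field has no such lift.

Over $X\setminus W$, take the circle bundle with connection $A$ and $dA=u$. Near $W$ it is $E$ with the zero section removed. Restoring the zero section gives a closed eleven-manifold $Y$ with a semi-free circle action whose fixed set is $W$.

The splitting $TY=TX\oplus\mathbf R$ defines a spin structure, which extends over $W$ because $W$ has codimension four. We orient $Y$ by $\int_YA\wedge\omega=\int_X\omega$. The *core*, a small disc bundle in $E$, then has its complex orientation. On $TY$ we use the connection pulled back from $X$, which is the small-circle limit of the Levi-Civita connection, and we extend it over the core in any standard way.

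Let $\rho$ be a radial function that vanishes near $W$ and equals one near the boundary of the core and beyond. The $C$-field is the character
$$a_Y=a+(\rho-1)A\,\ell+\tfrac12\,\rho A\,d(\rho A), \tag{3.1}$$
and its flux is $G_M=a_Y-\frac12\lambda(Y)$. The pullback of $u$ is the character of the one-form $A$, so (3.1) equals $\alpha$ near $W$ and extends over $W$. The extension is unique, since three-cycles can be moved off $W$. Outside the core, $G_M=G_4-\frac12\lambda$. Inside it, with $h=d(\rho A)$, the curvature of $a_Y$ is $\alpha+h\ell+\frac12h^2$.

On a spin twelve-manifold $Z$, put
$$\mathcal P=\tfrac16G_M^3+\tfrac1{48}G_M(\lambda^2-p_2),\qquad i_{RS}=\hat A\,(\mathrm{ch}\,TZ-4).$$
Then $\mathcal P-\frac14i_{RS}$ is half the $E_8$ index density. The phase of [3,2] is
$$\Omega_M=\Omega_{E_8}\,\mathbf e\big(\tfrac14\xi_Y(RS)\big),\qquad \Omega_{E_8}=\mathbf e\Big(\int_Z(\mathcal P-\tfrac14i_{RS})\Big). \tag{3.2}$$
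Here $Z$ is any spin manifold with boundary $Y$ over which $a_Y$ extends, and the choice does not matter. Since our connection is not Levi-Civita, $\xi$ includes the transgression of the index density.

For a free action and a real bundle $V$ on $X$, the small-circle limit of the eta invariant is [18,2]
$$\xi_Y(V)=q(V)+\int_X\hat A\,\mathrm{ch}\,V\;\psi(u)\ \bmod 2,\qquad \psi(u)=\frac1u-\frac12\coth\frac u2. \tag{3.3}$$
The integral is the contribution of the massive Kaluza–Klein modes. We keep the corresponding part of the gravitino phase and define
$$\Phi_M(c)=\Omega_{E_8}\,\mathbf e\big(\tfrac14k(X^\circ)\big),\qquad k(X^\circ)=\int_{X^\circ}\hat A\,(\mathrm{ch}\,TX-2)\,\psi(u). \tag{3.4}$$
The part we have omitted is computed in (4.2).

When there is no brane we write $\Phi_0$ for $\Phi_M$. Let $f(a)$ be the $E_8$ mod two index. The phase comparison of [2] states that
$$\Phi_0(u,a)=(-1)^{f(a)}\,\mathbf e\Big(\int_X\Big[\frac{u^5}{60}+\frac{u^3a}6-\frac{11u^3\lambda}{144}-\frac{ua\lambda}{24}+\frac{u\lambda^2}{48}-\frac{u\hat A_8}2\Big]\Big), \tag{3.5}$$
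$$\Phi_0(c(x))=\Phi_{IIA}(x). \tag{3.6}$$

We check these in our conventions. Formula (3.3), applied to the $E_8$ bundle and to the gravitino, gives $\frac12f(a)$ plus the integral of
$$-\tfrac14ua^2+\tfrac5{24}ua\lambda+\tfrac1{48}u\lambda^2-\tfrac{31}2u\hat A_8+\tfrac1{24}u^3a-\tfrac1{72}u^3\lambda-\tfrac1{240}u^5.$$
The term $\frac12A\,dA$ in (3.1) adds
$$\tfrac14ua^2-\tfrac14ua\lambda+15u\hat A_8+\tfrac18u^3a-\tfrac1{16}u^3\lambda+\tfrac1{48}u^5.$$
The sum is (3.5). For (3.6), write $x=x_0+\mathcal L-1$ with $\mathcal L=\det x$. Then expand (2.5), using (2.1), $\Omega(\mathcal L-1)=(-1)^{I(\mathcal L)}$, and the identity $\Phi_{IIA}(x_0)=(-1)^{f(a)}$ of [1]. The result is again (3.5).

We will also use the following facts from [1,2], valid on any closed spin ten-manifold.

- $f(a+b)=f(a)+f(b)+\int a\,Sq^2b$.
- A pair of classes $(u,a)$ lifts to K-theory if and only if $Sq^3a=0$. This holds if and only if $\int b\,Sq^2a=0$ for all torsion $b$.
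- If $c_1(x)=0$, then $c_3(x)=Sq^2c_2(x)$ mod 2.

## 4. K-Theory vs. Fixed Points

We now show that, *for every configuration of D6-branes and every RR field $x$,*
$$\Phi_M(c(x))=\Phi_{IIA}(x). \tag{4.1}$$
*Moreover, for every field $c$,*
$$\Omega_M=\varepsilon\;\mathbf e\big(\tfrac14\xi_W(S)\big)\,\Phi_M(c),\qquad \varepsilon^2=(-1)^{q(TX)}, \tag{4.2}$$
*where $\varepsilon$ depends on the geometry of $Y$ but not on the $C$-field.* Thus the gravitino supplies the gaugino phase, together with a fourth root of unity that is already present for free actions.

Since the brane can be removed by a bordism, (4.1) follows from (3.6) once we show that $\Phi_M$ obeys the law (2.6). We do so for arbitrary fields $c$.

A bordism $(U,\Sigma)$ lifts, by the construction of Section 3, to a twelve-dimensional bordism $Z$. Outside the core, $\mathcal P$ and $i_{RS}$ are twelve-forms pulled back from the eleven-manifold $U$, so they vanish.

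Near the boundary of the core, all our forms are pulled back from $\mathbf P(E)$. We may therefore collapse the boundary circles, which turns the core into $\mathbf P(E\oplus\mathbf C)$. On this space $h$ represents the hyperplane class, which we again call $u$, and the tangent bundle of $Z$ descends to $T\Sigma\oplus(E\otimes\mathcal O(1))_{\mathbf R}$.

Let $\nu_1,\nu_2$ be the Chern roots of $E$, so that $n=\nu_1-\nu_2$. Put
$$v=u+\tfrac12c_1(E),\qquad \chi=(u+\nu_1)(u+\nu_2)=v^2-\tfrac14n^2.$$
The fiber integral of a class $\phi(u)$ is $\mathrm{Res}\,\phi\,du/(u\chi)$ on $\mathbf P(E\oplus\mathbf C)$, and $\mathrm{Res}\,\phi\,du/\chi$ on $\mathbf P(E)$. The residue is taken at $u=0$, with the $\nu_i$ treated as nilpotent. The first expression is the polynomial part of $\phi/\chi$, evaluated at $u=0$.

Consider $\mathcal P$ first. From $p(Z)=p(\Sigma)(1+n^2+2\chi+\chi^2)$ we obtain
$$\lambda(Z)=\lambda+\chi,\qquad (\lambda^2-p_2)(Z)=\big(n^2-p_1(\Sigma)\big)\chi+(\text{terms independent of }u),$$
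where $\lambda=\frac12(p_1(\Sigma)+n^2)$ is the class of $U$. In $G_M=\alpha+u\ell+\frac12u^2-\frac12(\lambda+\chi)$ the terms in $u^2$ cancel, leaving
$$G_M=G_4^{\rm r}-\tfrac12\lambda+vF.$$
By (2.2),
$$J_4=\tfrac12F^2+\tfrac1{48}\big(n^2-p_1(\Sigma)\big),\qquad J_6=\tfrac16F^3+\tfrac1{48}F\big(n^2-p_1(\Sigma)\big).$$
The polynomial part of $\mathcal P/\chi$ is therefore $(G_4^{\rm r}-\frac12\lambda)J_4+vJ_6$. At $u=0$ we have $v=-G_2^{\rm r}$, and so
$$\int_Z\mathcal P=\int_\Sigma\big[(G_4^{\rm r}-\tfrac12\lambda)J_4-G_2^{\rm r}J_6\big]. \tag{4.3}$$

For the gravitino, we have
$$R(u):=\frac{i_{RS}}\chi=\hat A(\Sigma)\,\frac{\mathrm{ch}\,T\Sigma-4+(e^v+e^{-v})\,\mathrm{ch}\,S}{e^v+e^{-v}-\mathrm{ch}\,S}.$$
On $\mathbf P(E)$, the class $i_{RS}$ restricts to the factor that multiplies $\psi$ in (3.4). Hence $k(\mathbf P(E))=\int_\Sigma\mathrm{Res}\,R\,\psi\,du$, and
$$\int_Zi_{RS}-k(\mathbf P(E))=\int_\Sigma\mathrm{Res}\;R(u)\,\tfrac12\coth\tfrac u2\;du.$$

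We evaluate the residue as in the rigidity arguments of [19]. In the variable $t=e^u$, the differential is $R\,\frac{t+1}{2(t-1)}\frac{dt}t$. It is rational, with poles only at $t=0,1,\infty$. At both $t=0$ and $t=\infty$, the function $R$ takes the value $\hat A(\Sigma)\,\mathrm{ch}\,S$, so each of these two residues is $-\frac12\hat A(\Sigma)\,\mathrm{ch}\,S$. The residue at $t=1$ is minus their sum. Also, (2.4) gives $k(\mathbf P(E))=k(X_1^\circ)-k(X_0^\circ)$. Therefore
$$\int_Zi_{RS}=k(X_1^\circ)-k(X_0^\circ)+\int_\Sigma\hat A(\Sigma)\,\mathrm{ch}\,S. \tag{4.4}$$

Inserting (4.3) and (4.4) into (3.2) and (3.4), we find
$$\frac{\Phi_M(c_1)}{\Phi_M(c_0)}=\mathbf e\Big(\int_\Sigma\Lambda\Big), \tag{4.5}$$
where $c_0$ and $c_1$ denote the fields at the two ends. This proves (4.1).

For (4.2), apply (4.4) to the bordism from $X'$ to $(X,W)$. The indices on $Z$ and on $\Sigma$ are even, and $q(TX')=q(TX)$. Using (3.3) on $X'$, we get
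$$\xi_Y(RS)=q(TX)+k(X^\circ)+\xi_W(S)\ \bmod 2.$$
So (4.2) holds with $\varepsilon=\mathbf e\big(\frac14[\xi_Y(RS)-k(X^\circ)-\xi_W(S)]\big)$, which does not involve the $C$-field.

## 5. The Integral Equation of Motion with Sources

The M-theory sum runs over all fields $c$, whether or not they lift to K-theory. We now show that averaging over flat fields removes the unwanted ones.

Let $\kappa=(w,b)$ be a pair of characters on all of $X$, pulled back from $W$ near $W$. It acts on fields by the Whitney formula
$$(u,a)\,\kappa=(u+w,\;a+b-uw).$$
This action preserves $D$, is transitive, and adds $\kappa_2=w$ and $\kappa_4=b+\frac12w^2$ to $G_2$ and $G_4$. The flat pairs form a compact group $\mathcal F$, and two fields have the same field strengths exactly when they differ by an element of $\mathcal F$. Using the Haar measure of volume one, set
$$\langle\Phi_M\rangle(c)=\int_{\mathcal F}\Phi_M(c\varphi)\,d\varphi.$$

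We need two facts about differential K-theory. First, the connection on a virtual bundle can be changed so as to produce any odd form as its Chern–Simons form, modulo exact forms [20]. Pulling back by a map that collapses a tube onto $W$ then makes the connection standard. Second, the *flat* classes $z$, whose Chern character forms vanish, make up the group $K^{-1}(X;\mathbf R/\mathbf Z)$. This group is Pontryagin dual to $K_1(X)$, and its pairing with the brane is [14,21]
$$\langle z,j\rangle=\mathbf e(\xi_W(z))=\mathbf e\Big(\int_\Sigma\hat A(\Sigma)e^{-F}\mathrm{ch}\,z\Big). \tag{5.1}$$
By (2.1), $\Omega$ is a character of this group. So $\Omega(z)=\langle z,\mu\rangle$ for a class $\mu\in K_1(X)$ with $2\mu=0$. This is the torsion background charge of [5].

Let $T$ be the torsion subgroup of $H^4(X;\mathbf Z)$, and let $T_0\subset T$ be the kernel of $Sq^3$. We will see that if $\mu=0$, there is a class $a_0\in H^4(X;\mathbf Z)$ with $f(b)=\int a_0Sq^2b$ for all $b\in T_0$. We will also see that the theta characteristic then has components $\theta_2=0$ and $\theta_4=-\lambda+2a_0$. Fix a standard character representing $a_0$. The term of the Type IIA theta function labeled by $x$ has four-form flux $G_4(x)+\frac12\theta_4$, and its phase is (2.5) with $-\lambda$ replaced by $\theta_4$:
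$$\Phi_\theta(x)=\Phi_{IIA}(x)\,\mathbf e\Big(\int_{X^\circ}a_0\,G_6(x)\Big).$$

The result is as follows. *Suppose that the brane admits at least one field $c$.*

*(i) The average $\langle\Phi_M\rangle$ is nonzero for some $c$ if and only if $j=\mu$.*

*(ii) Let $j=\mu=0$. If $c$ has the field strengths $G_2(x)$ and $G_4(x)+a_0$ for some RR field $x$, then*
$$\langle\Phi_M\rangle(c)=\gamma\,\Phi_\theta(x),\qquad \gamma=\frac1{|T|}\sum_{b\in T}(-1)^{f(a_0+b)}=\pm|T/T_0|^{-1/2}. \tag{5.2}$$
*For all other fields $c$, the average is zero.*

In case (ii), weighting by any function of the field strengths and summing gives $\Theta_M=\gamma\,\Theta_{IIA}$. Under the simplifying assumptions of [1], one can take $a_0=0$, and $\gamma=1$.

**The bilinear form.** We begin without branes and put $\beta(\kappa,\kappa')=\Phi_0(\kappa\kappa')/\Phi_0(\kappa)\Phi_0(\kappa')$. From (3.5),
$$\beta\big((w,b),(0,b')\big)=\mathbf e\Big(\int b'\big[\tfrac12Sq^2b+\tfrac16w^3-\tfrac1{24}w\lambda\big]\Big). \tag{5.3}$$
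This is multiplicative in $(w,b)$, because $Sq^2(ww')=w^2w'+ww'^2$. When $(w,b)=c(z)$, the relation $c_3=Sq^2c_2$ shows that it equals $\mathbf e(\int b'G_6(z))$.

Next consider the formula
$$\beta(\kappa,c(z))=\mathbf e\Big(\int\big[\kappa_4G_6(z)-\kappa_2G_8(z)\big]\Big). \tag{5.4}$$
We have just verified it for $\kappa=(0,b')$. For $\kappa=c(z')$ it follows from (3.6) and (2.1). Every $\kappa$ is a product $c(\mathcal L-1)\,(0,b')$. The cocycle identity for $\beta$ and the multiplicativity of (5.3) then show that (5.4) holds for all $\kappa$, and that $\beta$ is multiplicative in each variable. In particular, for flat $\varphi=(w',b')$,
$$\Phi_0(\varphi)=(-1)^{f(b')},\qquad \beta\big((w,b),\varphi\big)=(-1)^{\int b\,Sq^2b'}. \tag{5.5}$$

**Including the brane.** Define $\beta_W(c,\kappa)=\Phi_M(c\kappa)/\Phi_M(c)\Phi_0(\kappa)$. Choose a filling over which all the classes in question extend, and denote extensions to $X'$ by primes. The shift $\kappa$ changes $\Lambda$ by $\kappa_4J_4-\kappa_2J_6$, and $\Phi_0$ is a bordism invariant. So (4.5) gives
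$$\beta_W(c,\kappa)=\beta(c',\kappa')\;\mathbf e\Big(\int_\Sigma[\kappa_4J_4-\kappa_2J_6]\Big). \tag{5.6}$$
This has three consequences:
$$\beta_W(c\tilde\kappa,\kappa)=\beta_W(c,\kappa)\,\beta(\tilde\kappa,\kappa), \tag{5.7}$$
$$\beta_W(c(x),\kappa)=\mathbf e\Big(\int_{X^\circ}\big[\kappa_4G_6(x)-\kappa_2G_8(x)\big]\Big), \tag{5.8}$$
$$\beta_W(c,c(z))=\langle z,j\rangle\quad\text{for flat }z. \tag{5.9}$$

The first follows from the multiplicativity of $\beta$. For the second, apply (5.4) on $X'$. The contribution of the cap $-S(N|_\Sigma)$ cancels the integral in (5.6).

For the third, apply (5.4) on $X'$ with the roles of the two arguments exchanged. The integrand vanishes on $X^\circ$, and the cap contributes $\int_\Sigma[G_8(z)-FG_6(z)]$. Together with the integral in (5.6), this makes
$$\int_\Sigma G(z)\bar J=\int_\Sigma\hat A(\Sigma)e^{-F}\mathrm{ch}\,z,$$
which is the exponent in (5.1). Note that (5.9) does not require $c$ to lift to K-theory.

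**The Gauss sum.** Put $Q_c(\varphi)=\Phi_M(c\varphi)/\Phi_M(c)=\Phi_0(\varphi)\beta_W(c,\varphi)$. By (5.7), this is a quadratic function on $\mathcal F$ with bilinear form $\beta$. By (5.5), the radical $\mathcal R$ of $\beta$ on $\mathcal F$ consists of the flat pairs with $b'\in T_0$, and $\mathcal F/\mathcal R=T/T_0$. Changing variables in the double integral gives
$$\Big|\int_{\mathcal F}Q_c\Big|^2=\int_{\mathcal R}Q_c.$$
The average is therefore nonzero exactly when the character $Q_c|_{\mathcal R}$ is trivial, and its modulus is then $|T/T_0|^{-1/2}$.

Replacing $c$ by $c\kappa$ multiplies this character by $\beta(\kappa,\cdot)$. These factors give all characters of the finite group $\mathcal R/\mathcal R_0$, where $\mathcal R_0$ consists of the flat pairs that pair trivially with every $\kappa$. So the average is nonzero for some $c$ if and only if $Q_c$ is trivial on $\mathcal R_0$.

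We claim that $\mathcal R_0$ consists of the pairs $c(z)$ with $z$ flat. These lie in $\mathcal R_0$ by (5.4). Conversely, let $\varphi\in\mathcal R_0$. Since $b'\in T_0$, we have $\varphi=c(z)$ topologically for some $z$. By (5.4) and Poincaré duality, the class of $G_6(z)$ is integral.

Every integral class of degree 6, 8 or 10 is dual to an oriented submanifold of dimension at most four, which is spin$^c$. It is therefore the leading term in the Chern character of a class with $c_1=c_2=0$. Subtracting such a class from $z$, we arrange that $G_6(z)=0$ in cohomology. Now (5.4) shows that $G_8(z)$ is integral, and we remove it in the same way. Finally $\int G_{10}(z)=I(z)$ is an integer, and we remove that too. So we may take $z$ to be torsion. Chern–Simons forms of degrees one and three then make $c(z)=\varphi$ as characters, and those of higher degree make $z$ flat. This proves the claim.

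For flat $z$, (3.6) and (5.9) give
$$Q_c(c(z))=\Omega(z)\langle z,j\rangle=\langle z,j+\mu\rangle.$$
Since $2\mu=0$, this proves (i).

Now let $\mu=0$. Applying (i) with no brane and using (5.5), we obtain the class $a_0$. If $G_2(z)$ and $G_4(z)$ vanish in cohomology, then (5.4) and (5.5) give $\Phi_0(c(z))=\mathbf e(\int a_0G_6(z))=\pm1$. Hence $\Omega(z)=\mathbf e(\frac12\int\theta_4G_6(z))$, which is the defining property of the characteristic in [1].

To prove (ii), put $c_x=c(x)\,(0,a_0)$. By (4.1) and (5.8), $\Phi_M(c_x)=(-1)^{f(a_0)}\Phi_\theta(x)$. By (5.5), (5.7) and (5.8),
$$Q_{c_x}(w',b')=(-1)^{f(a_0+b')-f(a_0)}.$$
Averaging gives (5.2).

Any other field has the form $c_x\,(w,b)$, and its average vanishes unless $\int b\,Sq^2b'=0$ for all $b'\in T_0$. Suppose that this condition holds. Since $\beta$ is nondegenerate on $T/T_0$, there is a torsion class $b_1$ with $\int(b+b_1)Sq^2b'=0$ for all $b'\in T$. Then $Sq^3(b+b_1)=0$. So $(w,b)$ differs by a flat pair from some $c(z)$, and the field has the field strengths of $c_{x+z}$. This completes the proof.

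In case (ii), $Q_c$ does not depend on $w'$. It is therefore enough to average over flat $C$-fields on a fixed $Y$. By (4.2), the statement then holds for $\Omega_M$ itself, up to a constant phase for each $Y$.

## 6. Three Applications

First, take $U$ and $\Sigma$ to be closed. Then (4.4) says that the Rarita–Schwinger index on $Z$ equals the gaugino index on $\Sigma$, and (4.5) becomes
$$\mathbf e\Big(\int_\Sigma\big[(G_4^{\rm r}-\tfrac12\lambda)J_4-G_2^{\rm r}J_6\big]\Big)=(-1)^{I_\Sigma(S)/2}.$$
The ambiguity of the D6-brane coupling is thus a sign, and it cancels the sign anomaly of the gaugino. Cancellations of this kind were studied within Type IIA theory in [5,6]. Here it follows from M-theory, and it holds even for fluxes that do not lift to K-theory.

Second, M-theory detects the group structure of K-theory. Let $X=S^3\times\mathbf{RP}^7$. Its torsion K-theory classes extend over $D^4\times\mathbf{RP}^7$, so $\mu=0$. At distinct points of $S^3$, place $m$ branes carrying the nontrivial flat line bundle $\mathcal L$ and $m$ antibranes carrying the trivial one.

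The manifold $Y$ exists for every $m$. A field $c$ exists when $m\,c_1(\mathcal L)=0$, that is, when $m$ is even. However, $j=m(\mathcal L-1)\in\tilde K(\mathbf{RP}^7)=\mathbf Z_8$. By (i), the M-theory average vanishes identically unless $8$ divides $m$. For $m=4$ it vanishes even though every Chern class of $4\mathcal L$ is zero.

Third, the torsion anomaly can always be cancelled by smooth geometry. If $\mu\ne0$, as happens when $W_7(X)\neq0$ [1], the flux sum vanishes for every free circle action over $X$. We claim that there is nevertheless a D6-brane with $j=\mu$.

A flat $z$ that is trivial on the three-skeleton comes from a three-connected complex, so its classes $c_1$ and $c_2$ vanish. By (3.6), $\Omega(z)=1$. By duality, $\mu$ then comes from $K_1$ of the three-skeleton. It is therefore represented by disjoint spin three-manifolds $M$ and circles, all of which have trivial normal bundles.

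As in the dielectric effect [22], replace these by
$$M\times S^2\times S^2\subset M\times\mathbf R^7,\qquad S^1\times(S^2)^3\subset S^1\times\mathbf R^9,$$
with unit flux on each sphere. With suitable orientations the Dirac index on the product of spheres is one, so the charge is unchanged. A field $c$ exists, because the compactly supported cohomology of $\mathbf R^7$ and $\mathbf R^9$ vanishes in degrees three and five. By (i), *every closed spin ten-manifold is the orbit space of a smooth eleven-manifold on which the averaged M-theory phase is nonzero.*

## 7. Conclusions and Open Problems

The agreement found in [1,2] persists when the M-theory circle has fixed points of codimension four. The Wess–Zumino couplings, the gaugino phase and the full K-theoretic tadpole condition all come from the one phase $\Omega_M$. Through their gauge flux, the D6-branes also carry D4-, D2- and D0-brane charge.

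Several questions remain. We have not analyzed the kinetic terms or the determinants. When one sums over $G_2$, the factor $\varepsilon$ in (4.2) is assigned to the one-loop factor, as it is for free actions. We expect it to become the phase of the bulk Type IIA fermion determinant at weak coupling, but we have not proved this. For $\mu\ne0$ we have found when the average is nonzero and what its modulus is, but we have not compared its phase with a Type IIA expression.

It would also be natural to include a $B$-field, M5-branes, and coincident D6-branes. In the last case $Y$ is singular, and (2.6) suggests how its phase should be defined.
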